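\documentclass[a4paper,12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsthm,amssymb,amsmath,enumerate}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{openproblem}[theorem]{Open problem}
\newtheorem{claim}{Claim}[theorem]
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\case}[2]{\medskip\noindent\emph{Case #1 (#2).}}

\title{Separation Dimension and Excluded Subdivisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{separation dimension} $\pi(G)$ of a graph $G$ is the least number of
vertex orderings needed so that any two disjoint edges appear one wholly before
the other in some ordering. We determine its maximum, up to an absolute constant
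factor, on every class of graphs closed under topological minors. For every
graph $H$ on at least five vertices, the maximum over all graphs containing no
subdivision of $H$ is
\[ \Theta\bigl(\Delta(H)+\log|V(H)|\bigr). \]
The known bounds in terms of the number of vertices, the maximum degree and the
treewidth are special cases, up to constants. For $K_t$-minor-free graphs the
theorem replaces a polynomial bound by the optimal $\Theta(\log t)$, and for
graphs with no subdivision of $K_t$ it gives $\Theta(t)$. We also find the order
of the separation dimension of a random graph, and answer a question on
separating planes in $\R^3$.
\end{abstract}

\section{Introduction}

We write $A\prec_\sigma B$ if a permutation $\sigma$ lists the whole of a set $A$
before the whole of a set $B$. If this or the opposite relation holds, then
$\sigma$ \emph{separates} the two sets.

\begin{definition}
Let $G$ be a graph. A family of permutations of $V(G)$ is \emph{pairwise
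suitable} for $G$ if each pair of disjoint edges is separated by a member of the
family. The \emph{separation dimension} $\pi(G)$ is the minimum size of such a
family. For a class $\C$ of graphs, $\pi(\C)=\sup_{G\in\C}\pi(G)$.
\end{definition}

This parameter is due to Basavaraju, Chandran, Mathew and Rajendraprasad
\cite{BCMR} (see also \cite{BCGMR}), who showed that it equals the boxicity of
the line graph. They proved the bounds $O(\log n)$ for graphs on $n$ vertices,
$O(\log t)$ for treewidth $t$, $O(g^{4/7})$ for Euler genus $g$, and
$O(t^2\log t)$ for graphs with no $K_t$ minor. The last three rest on
colourings, and the bounds on colouring numbers in \cite{HOQRS} lower the last
one to $O(t^2)$. We know of no better published bound for excluded minors.

For graphs of maximum degree $\Delta$, it was conjectured in \cite{BCMR} that
$\pi(G)=O(\Delta)$. Alon et al.\ \cite{ABCMR15} showed that almost all
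$\Delta$-regular graphs need at least $\Delta/2$ permutations, and Scott and Wood
\cite{SW} proved the conjecture with the bound $20\Delta$. Sparsity alone is not
enough, since the separation dimension of $2$-degenerate graphs is unbounded
\cite{BCMR,ABCMR18}.

Thus two causes of large separation dimension are known in these classes. A
clique on $n$ vertices forces about $\log n$ permutations, and a random graph of
degree $\Delta$ forces about $\Delta$. Each of the classes bounded above excludes
some subdivision, which suggests looking for one formula that accounts for both
causes. We show that the following quantity does so.

\begin{definition}
A graph $H$ is a \emph{topological minor} of $G$ if $G$ has a subgraph that is a
subdivision of $H$. If a class $\C$ is closed under taking topological minors and
does not contain all graphs, let
\[ \mu(\C)=\min_{H\notin\C}\bigl(\Delta(H)+\log|V(H)|\bigr). \]
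\end{definition}

\subsection{Summary of results}

All implied constants in this paper are absolute. The main result is the first
item below.

\begin{enumerate}
\item If $G$ contains no subdivision of a graph $H$, then
\[ \pi(G)=O\bigl(\Delta(H)+\log|V(H)|\bigr)\qquad
   \mbox{(Theorem \ref{thm:main})}. \]
Equivalently, for some constant $c>0$, a graph of separation dimension $s\ge1$
contains subdivisions of \emph{all} graphs with at most $2^{cs}$ vertices and
maximum degree at most $cs$. The theorem of Scott and Wood is, up to the
constant, the case in which $H$ is a star.

\item The bound has the right order for every $H$ on at least five vertices.
More generally, there are constants $c,C>0$ such that
\[ c\,\mu(\C)-1\le\pi(\C)\le C\,\mu(\C)\qquad
   \mbox{(Theorem \ref{thm:classes})} \]
for every proper class $\C$ closed under topological minors.

\item The maximum separation dimension is $\Theta(\log t)$ for $K_t$-minor-free
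graphs, $\Theta(\log g)$ for graphs of Euler genus $g$, and $\Theta(t)$ for
graphs with no subdivision of $K_t$ (Corollary \ref{cor:examples}).

\item For $G\in\G(n,p)$ with $np\ge1$, asymptotically almost surely
$\pi(G)=\Theta(\min\{np,\log n\})$ (Theorem \ref{thm:random}). The lower bound
in \cite{BCMR} is of order $\log(np)$.

\item Suppose that a graph is drawn in $\R^3$ and that separating planes may be
taken from $s$ directions of our choice. It was asked in \cite{BCMR} whether the
least possible $s$ is bounded by a function of $\pi(G)$. It is not
(Theorem \ref{thm:planes}).
\end{enumerate}

The proof of the main result has three new ingredients. First, pieces of a graph
can be glued along small separators at an \emph{additive} logarithmic cost
(Theorem \ref{thm:glue}). Second, a $d$-degenerate graph needs only $O(d)$
permutations plus the logarithm of the density of its subdivided subgraphs
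(Theorem \ref{thm:degenerate}). Third, a graph with no subdivision of $H$ splits
into pieces that either exclude a small clique minor or are nearly
$2\Delta(H)$-degenerate (Theorem \ref{thm:structure}). For the pieces that exclude
a minor we rely on the polynomial form of the graph minor structure theorem,
proved by Gorsky, Seweryn and Wiederrecht \cite{GSW}.

\subsection{Outline of the paper}

Section \ref{sec:glue} proves the gluing theorem. Section \ref{sec:upper} treats
degeneracy, excluded minors and excluded subdivisions in that order. The matching
lower bounds are in Section \ref{sec:lower}, and Section \ref{sec:open} lists what
remains open.

\subsection{Notational note}

Graphs are finite and simple, $[n]=\{1,\dots,n\}$, and $\log$ has base $2$. For
$D\subseteq V(G)$, $N(D)$ is the set of vertices outside $D$ with a neighbour in
$D$. A graph is \emph{$d$-degenerate} if its vertices can be ordered so that each
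has at most $d$ earlier neighbours. Subdividing every edge of $J$ once gives
$J^{1/2}$. We let $\rho(G)$ be the least real number $\rho\ge1$ such that
$|E(J)|\le\rho|V(J)|$ whenever $J^{1/2}$ is a subgraph of $G$.

A \emph{separation} of $G$ is a pair $(X,Y)$ with $X\cup Y=V(G)$ and no edge
between $X\setminus Y$ and $Y\setminus X$. Its \emph{order} is $|X\cap Y|$. A
\emph{$K_m$-model} consists of $m$ disjoint, connected, pairwise adjacent vertex
sets, called \emph{branch sets}. The \emph{adhesion sets} of a tree decomposition
are the intersections of adjacent bags. The \emph{torso} of a bag is the subgraph
induced on it with its adhesion sets made into cliques. In a rooted tree, each
node counts as its own ancestor and descendant. In a rooted tree decomposition,
the \emph{top node} of a vertex is the highest node whose bag contains it.

We use the following known facts throughout.

\begin{lemma}[\cite{BCMR}]\label{lem:basic}
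\leavevmode
\begin{enumerate}[(i)]
\item Passing to a subgraph does not increase $\pi$. If $s\ge1$ and every
component of $G$ has separation dimension at most $s$, then $\pi(G)\le s$.
\item Every forest has separation dimension at most $2$.
\item For $n\ge2$, $\pi(K_n)\ge\log\lfloor n/2\rfloor$. There is a pairwise
suitable family for $K_n$ of size $O(\log n)$ in which, for all distinct $a,b,c$,
some member places $a$ between $b$ and $c$.
\item If $V_1,V_2,V_3$ partition $V(G)$, then
$\pi(G)\le3\max_{i,j}\pi(G[V_i\cup V_j])+O(1)$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Bollob\'as and Thomason \cite{BT}; Koml\'os and Szemer\'edi
\cite{KS}]\label{lem:dense}
There is a positive integer $\beta$ such that every graph $G$ with no subdivision
of $K_t$ has at most $\beta t^2|V(G)|$ edges. Consequently such a graph is
$2\beta t^2$-degenerate and has $\rho(G)\le\beta t^2$.
\end{lemma}

\section{Pairwise suitable families and elimination partitions}\label{sec:glue}

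Given a proper colouring, call two edges \emph{parallel} if their ends carry the
same pair of colours. The next lemma, which is implicit in \cite{BCMR}, lets us
concentrate on parallel edges.

\begin{lemma}\label{lem:parallel}
If $G$ is properly coloured with $M\ge2$ colours, then $O(\log M)$ permutations
suffice to separate all pairs of disjoint edges that are not parallel.
\end{lemma}
\begin{proof}
Fix an order within each colour class. For each permutation of the colours given
by Lemma \ref{lem:basic}(iii), list the classes accordingly, once with every class
in its fixed order and once with every class reversed. Two edges that use four
colours are clearly separated. For disjoint edges coloured $\{a,b\}$ and
$\{a,c\}$, take a permutation with $a$ between $b$ and $c$. One of its two lists
separates them.
\end{proof}

The colourings we need come from a standard sampling argument; see \cite{Dvorak}
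for closely related statements.

\begin{lemma}\label{lem:rainbow}
Suppose that $G$ is oriented with all out-degrees at most $d$, where $d\ge1$. Then
$G$ has a proper colouring with at most $7\rho(G)d^2$ colours in which the
out-neighbours of any vertex have distinct colours.
\end{lemma}
\begin{proof}
Put $\rho=\rho(G)$. Let $G^*$ be the graph on $V(G)$ in which $yz$ is an edge if
$y$ and $z$ are out-neighbours of a common vertex. Fix one such vertex as the
\emph{witness} of $yz$.

Let $X\subseteq V(G)$. Make each vertex of $G$ red or blue independently and
uniformly, and let each vertex of out-degree at least two pick a uniformly random
pair of its out-neighbours. Form a graph $J$ on the red vertices of $X$ by keeping
an edge $yz$ of $G^*$ if its witness is blue and picked $\{y,z\}$. Distinct edges
of $J$ have distinct witnesses, none of them in $V(J)$. Hence $J^{1/2}$ is a
subgraph of $G$ and $|E(J)|\le\rho|V(J)|$. Each edge of $G^*[X]$ is kept with
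probability at least $1/(4d^2)$. Taking expectations shows that $G^*[X]$ has at
most $2\rho d^2|X|$ edges.

As $G[X]$ has at most $d|X|$ edges, every subgraph of $G\cup G^*$ has average
degree at most $6\rho d^2$. Colour $G\cup G^*$ greedily.
\end{proof}

\begin{definition}
An \emph{elimination partition} of $G$ is a rooted tree $T$ together with a
partition of $V(G)$ into possibly empty sets $O_w$, $w\in V(T)$, having the
following property. Writing $w(v)$ for the node with $v\in O_{w(v)}$, for every
edge $uv$ one of $w(u),w(v)$ is an ancestor of the other.

Let $D_w$ be the union of the sets $O_x$ over the descendants $x$ of $w$. The
\emph{adhesion} of the partition is $\max_w|N(D_w)|$. The \emph{local graph} $L_w$
is obtained from $G[O_w]$ by adding each child $z$ of $w$ as a new vertex,
adjacent to $N(D_z)\cap O_w$.
\end{definition}

Note that children are pairwise non-adjacent in $L_w$, and that $w(u)$ is a proper
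ancestor of $w$ whenever $u\in N(D_w)$. The second family of permutations in the
next proof is modelled on the colour-dependent tree traversals used for treewidth
in \cite{BCMR}.

\begin{theorem}\label{thm:glue}
Let $k\ge1$ and $t\ge2$. If $G$ has an elimination partition of adhesion at most
$k$ in which no local graph contains a subdivision of $K_t$, then
\[ \pi(G)\le\max_w\pi(L_w)+O(\log(kt)). \]
\end{theorem}
\begin{proof}
Working down from the root, choose $\psi:V(T)\to[k+1]$ so that
\begin{equation}\label{eq:psi}
\psi(w(u))\ne\psi(w)\quad\mbox{whenever } u\in N(D_w).
\end{equation}
In each $L_w$, orient the edges at a child away from that child, and orient
$G[O_w]$ along a degeneracy order. By Lemma \ref{lem:dense}, out-degrees are at
most $\max\{k,2\beta t^2\}$. Lemma \ref{lem:rainbow} now gives a colouring $\phi$
of $V(G)$ with $(kt)^{O(1)}$ colours that is proper on each $G[O_w]$ and injective
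on $N(D_z)\cap O_w$ for each child $z$ of $w$. By (\ref{eq:psi}), the colouring
\[ c(v)=\bigl(\phi(v),\psi(w(v))\bigr) \]
is proper on $G$. In view of Lemma \ref{lem:parallel}, it remains to separate the
edges that are parallel under $c$.

An ordering of every $V(L_w)$ determines a permutation of $V(G)$: order $D_w$ by
taking the ordering of $V(L_w)$ and replacing each child $z$ by the recursively
ordered set $D_z$. Each $D_w$ is an interval of this permutation. We construct two
families in this way.

The family $\F_1$ has $s=\max_w\pi(L_w)$ members. Its $i$-th member uses, at every
node $w$, the $i$-th member of a pairwise suitable family of size $s$ for $L_w$.

For $\F_2$, take a collection $\mathcal U$ of $O(\log(k+1))$ subsets of $[k+1]$
that includes $[k+1]$ and, for all $a\ne b$, includes a set containing $a$ but not
$b$. The sets defined by the value of one binary digit, together with $[k+1]$,
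will do. Fix an order on each $O_w$ and on the children of each node. For
$U\in\mathcal U$, put $O_w$ before the children of $w$ if $\psi(w)\in U$, and
after them otherwise. Do this once with all the fixed orders and once with all of
them reversed, and call these the two \emph{directions} for $U$. If neither of the
nodes $y,y'$ is an ancestor of the other, then $D_y$ precedes $D_{y'}$ in one of
the two directions.

\begin{claim}
$\F_1\cup\F_2$ separates any two disjoint parallel edges $uv$ and $u'v'$.
\end{claim}

Put $x=w(u)$, $y=w(v)$, $x'=w(u')$ and $y'=w(v')$. Name the ends so that $x$ is an
ancestor of $y$ and $x'$ is an ancestor of $y'$. If neither of $x,x'$ is an
ancestor of the other, the edges lie in the disjoint intervals $D_x$ and $D_{x'}$,
and we are done. So assume that $x$ is an ancestor of $x'$.

\case{1}{$x=x'$}
Replace $v$, if it is not in $O_x$, by the child $z$ of $x$ with $v\in D_z$, and
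do the same for $v'$. This gives two edges of $L_x$. If they are disjoint, a
member of $\F_1$ separates $uv$ and $u'v'$. Otherwise $v,v'\in D_z$ for a single
child $z$. Then $\phi(u)\ne\phi(u')$, and $\psi(x)\ne\psi(y')$ by (\ref{eq:psi}).
So $c(u)\notin\{c(u'),c(v')\}$, which is impossible for parallel edges.

\case{2}{$x\ne x'$ and $v\notin D_{x'}$}
Take $U=[k+1]$. Then $u$ precedes $D_{x'}$. Either $y$ is a proper ancestor of
$x'$, or neither of $y,x'$ is an ancestor of the other. In both situations $v$
precedes $D_{x'}$ in at least one direction. Since $u',v'\in D_{x'}$, the edges are
separated.

\case{3}{$x\ne x'$ and $v\in D_{x'}$}
By (\ref{eq:psi}), the colours $a=\psi(x)$ and $b=\psi(x')$ differ. As the edges
are parallel, $c(u)=c(v')$ and $c(v)=c(u')$. Thus $\psi(y')=a$ and $\psi(y)=b$,
and $y'$ is a proper descendant of $x'$.

If $y=x'$, take $U=[k+1]$ and the direction in which $v$ precedes $u'$. The four
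vertices then appear in the order $u,v,u',v'$.

Otherwise $y$ is also a proper descendant of $x'$. If $y'$ were an ancestor of
$y$, then $u\in N(D_{y'})$ and $\psi(x)=\psi(y')$, against (\ref{eq:psi}). If $y$
were an ancestor of $y'$, then $u'\in N(D_y)$ and $\psi(x')=\psi(y)$, again
against (\ref{eq:psi}). So we may choose $U$ with $a\in U$ and $b\notin U$, and the
direction in which $D_y$ precedes $D_{y'}$. The vertices then appear in the order
$u,v,v',u'$.

\medskip
This proves the claim. Since $|\F_2|=O(\log(k+1))$, the theorem follows.
\end{proof}

Part (ii) of the following corollary is from \cite{BCMR}.

\begin{corollary}\label{cor:glue}
\leavevmode
\begin{enumerate}[(i)]
\item If $G$ has no subdivision of $K_t$, where $t\ge2$, and $Z\subseteq V(G)$,
then $\pi(G)\le\pi(G-Z)+O(\log(t+|Z|))$.
\item If $G$ has treewidth $\tau$, then $\pi(G)=O(\log(\tau+2))$.
\end{enumerate}
\end{corollary}
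\begin{proof}
For (i), place $Z$ at the root and $V(G)\setminus Z$ at its only child. One local
graph is $G-Z$. The other has $|Z|+1$ vertices, so Lemma \ref{lem:basic}(iii)
applies to it.

For (ii), take a rooted tree decomposition of width $\tau$ in which each node is
the top node of at most one vertex, and place each vertex at its top node. The
adhesion is at most $\tau+1$, and every local graph is a forest.
\end{proof}

\section{Upper bounds}\label{sec:upper}

\subsection{Degeneracy}

A $d$-degenerate graph is a union of $d$ forests, but separating the edges within
each forest leaves the pairs that lie in different forests. We choose the forests
together with a colouring so that parallel edges always share a forest. We can
afford exponentially many colours in $d$. Colouring greedily into a randomly
labelled target graph is a device from the study of oriented colourings
\cite{KSZ}.

\begin{theorem}\label{thm:degenerate}
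If $G$ is $d$-degenerate, where $d\ge1$, then $\pi(G)=O(d+\log\rho(G))$.
\end{theorem}
\begin{proof}
Order the vertices so that each has at most $d$ earlier neighbours. By Lemma
\ref{lem:rainbow} there is a proper colouring $\phi:V(G)\to[\chi]$, with
$\chi\le7\rho(G)d^2$, under which the earlier neighbours of each vertex have
distinct colours. Put $m=2^{6d}\chi$ and $\Gamma=[\chi]\times[m]$.

\begin{claim}\label{cl:labels}
The unordered pairs of elements of $\Gamma$ can be given labels from $[d]$ with
the following property. For every $a\in[\chi]$ and every set $Y$ of at most $d$
elements of $\Gamma$ with first coordinate different from $a$, there is $i\in[m]$
such that the pairs $\{(a,i),y\}$, $y\in Y$, have distinct labels.
\end{claim}

Choose the labels independently and uniformly. For fixed $a$ and $Y$, each $i$
works with probability at least $d!/d^d\ge e^{-d}$, independently of the others.
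So all $i$ fail with probability at most $\exp(-me^{-d})\le\exp(-23^d\chi)$. The
number of choices of $(a,Y)$ is at most
\[ \chi(\chi m+1)^d\le(2\chi m)^{d+1}\le\exp(10d^2\chi), \]
because $\ln(2\chi m)\le5d\chi$. Since $10d^2<23^d$, the claim follows.

Now go through the vertices in order. When $v$ is reached, apply Claim
\ref{cl:labels} with $a=\phi(v)$ and with $Y$ the set of colours in $\Gamma$
already given to the earlier neighbours of $v$. Give $v$ the resulting colour
$(a,i)$. This produces a proper colouring of $G$ by $\Gamma$.

Label each edge with the label of its pair of colours. The edges from any vertex
to its earlier neighbours have distinct labels, so each label spans a forest.
Parallel edges have equal labels. Hence $2d$ permutations separate all disjoint
parallel edges, by Lemma \ref{lem:basic}(ii). Lemma \ref{lem:parallel} separates
the remaining pairs with $O(\log|\Gamma|)=O(d+\log\rho(G))$ further permutations.
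\end{proof}

Since $\rho(G)\le\max\{1,\Delta(G)\}$, this already gives a short proof that
$\pi(G)=O(\Delta(G))$.

\subsection{Excluded minors}

A \emph{layering} of a graph is a partition of its vertices into sets
$V_0,V_1,\dots$ such that every edge lies within one layer or joins consecutive
layers. A graph has \emph{layered treewidth} at most $\ell$ if it has a layering
and a tree decomposition in which each bag has at most $\ell$ vertices in each
layer.

\begin{theorem}[Gorsky, Seweryn and Wiederrecht \cite{GSW}; Dujmovi\'c, Morin and
Wood \cite{DMW}]\label{thm:gmst}
There is a constant $a$ such that, for $t\ge2$, every $K_t$-minor-free graph has a
tree decomposition in which each torso has layered treewidth at most $t^a$ after
the deletion of at most $t^a$ vertices.
\end{theorem}

This statement combines two results. By \cite{GSW}, there is a tree decomposition
in which each torso, after the deletion of $t^{O(1)}$ vertices, is embedded in a
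surface of Euler genus $g$ apart from $p$ vortices of width $q$, where
$g,p,q\le t^{O(1)}$. By \cite{DMW}, a graph embedded in this way has layered
treewidth at most $(q+1)(2g+2p+3)$.

The partition into three sets in the next proof is that of DeVos et al.\
\cite{DeVos}, with the bounds made polynomial by Theorem \ref{thm:gmst}.

\begin{theorem}\label{thm:minor}
If $G$ has no $K_t$ minor, where $t\ge2$, then $\pi(G)=O(\log t)$.
\end{theorem}
\begin{proof}
Root the decomposition from Theorem \ref{thm:gmst} and put $\ell=t^a$. For a node
$w$, let $R_w$ be its torso, $A_w$ the deleted set, and $P_w$ the adhesion set
shared with its parent (empty at the root). A clique of $R_w-A_w$ lies in one bag
and in two consecutive layers of the layered decomposition. Since $P_w$ is a
clique of $R_w$, we get $|A_w\cup P_w|\le3\ell$.

Colour each vertex at its top node $w$. If it lies in $A_w$, give it colour $0$.
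Otherwise give it the index of its layer in $R_w-A_w$, modulo $3$. Let $W$ be the
union of two colour classes. Every component of the subgraph of $R_w$ induced on
the vertices of $W$ outside $A_w\cup P_w$ lies within two consecutive layers, and
so has treewidth less than $2\ell$. Hence the subgraph of $R_w$ induced on $W$ has
treewidth less than $5\ell$.

The graph $G[W]$ is a subgraph of a graph obtained by gluing these subgraphs along
cliques. So it too has treewidth less than $5\ell$. Apply Corollary
\ref{cor:glue}(ii) and then Lemma \ref{lem:basic}(iv).
\end{proof}

\subsubsection*{Tightness of Theorem \ref{thm:minor}}
The graph $K_{t-1}$ has no $K_t$ minor, and
$\pi(K_{t-1})\ge\log\lfloor(t-1)/2\rfloor$ for $t\ge3$.

\subsection{Excluded subdivisions}

Grohe and Marx \cite{GM} decomposed graphs with an excluded subdivision into
pieces that exclude a minor and pieces with few vertices of large degree. Erde and
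Wei{\ss}auer \cite{EW} found a short proof with polynomial bounds, but their degree
bound is of order $|V(H)|^4$. Liu and Thomas \cite{LT} obtained a statement
sensitive to $\Delta(H)$, which describes the graph relative to a single tangle.
We need a global decomposition with a linear dependence on $\Delta(H)$ and a
polynomial dependence on $|V(H)|$. We obtain it by asking for small degeneracy of
the local graphs in place of small degree of the torsos. From \cite{EW} we take
the use of lean decompositions and of vertex duplication, along with the form of
the next two lemmas.

\begin{lemma}[Bellenbaum and Diestel \cite{BD}; see \cite{EW}]\label{lem:lean}
For every $k\ge1$, every graph has a tree decomposition whose adhesion sets have
fewer than $k$ vertices and in which, for every bag $B$ and every separation
$(X,Y)$ of order $i<k$, we have $|X\cap B|\le i$ or $|Y\cap B|\le i$.
\end{lemma}

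\begin{lemma}[Robertson and Seymour \cite{RS}; see \cite{EW}]\label{lem:rooted}
Let $R$ be a set of $k$ vertices in a graph with a $K_{2k}$-model. Suppose that no
separation $(X,Y)$ of order less than $k$ has $R\subseteq X$ and a branch set
contained in $Y\setminus X$. Then the graph has a $K_k$-model in which every
branch set contains exactly one vertex of $R$.
\end{lemma}

\begin{theorem}\label{thm:structure}
Let $H$ have $h$ vertices and maximum degree $\Delta\ge1$, and put $k=h\Delta$.
Every connected graph $G$ with no subdivision of $H$ has an elimination partition
of adhesion less than $k$ in which each local graph $L_w$ has no subdivision of
$K_{k+1}$ and satisfies at least one of the following.
\begin{enumerate}[(a)]
\item $L_w$ has no $K_{4k}$ minor.
\item $L_w-Z$ is $2\Delta$-degenerate for some set $Z$ of at most $5k$ vertices.
\end{enumerate}
\end{theorem}
\begin{proof}
Root the tree decomposition given by Lemma \ref{lem:lean}. For a node $x$ of it,
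let $V_x$ be the set of vertices whose top node is a descendant of $x$. The nodes
of our tree $T$ are the pairs $w=(x,D)$, where $D$ is the vertex set of a component
of $G[V_x]$. The parent of $(x,D)$ is the pair $(x',D')$ in which $x'$ is the parent
of $x$ and $D'\supseteq D$. Let $O_w$ consist of the vertices of $D$ with top node
$x$.

The top nodes of adjacent vertices are comparable, so this is an elimination
partition, and $D_w=D$. If $w$ is not the root, $N(D_w)$ lies in the adhesion set
between $x$ and its parent. Thus the adhesion is less than $k$, every $D_w$ is
connected, and every $O_w$ is contained in a bag.

Fix $w$ and a bag $B\supseteq O_w$. A path of $L_w$ that passes through a child $z$
can be rerouted in $G$ through $D_z$, and the sets $D_z$ of distinct children are
disjoint. We call this \emph{lifting}.

Children have degree less than $k$ in $L_w$. So a subdivision of $K_{k+1}$ in $L_w$
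would have all its branch vertices in $O_w$ and would lift to $G$. This is
impossible, since $k+1>h$.

A \emph{fan} in $L_w$ consists of a \emph{centre} $v\in O_w$ and $2\Delta$ paths of
length one or two, called \emph{legs}, that start at $v$, are otherwise disjoint,
and end in $O_w$.

\begin{claim}\label{cl:fan}
Every non-empty subgraph $J$ of $L_w$ with minimum degree greater than $2\Delta$
contains a fan.
\end{claim}

As children are pairwise non-adjacent, $J$ has a vertex $v\in O_w$. Choose
$2\Delta$ of its neighbours in $J$. Those in $O_w$ give legs of length one. Each
of the others is a child with at least $2\Delta$ neighbours in $O_w\setminus\{v\}$
within $J$. So it can be extended greedily to a leg with an unused end. This proves
the claim.

Take a maximal collection of vertex-disjoint fans, and let $Z$ be the set of their
vertices. By Claim \ref{cl:fan}, $L_w-Z$ is $2\Delta$-degenerate. If there are
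fewer than $h$ fans, then $|Z|\le h(4\Delta+1)\le5k$ and (b) holds. We may therefore
suppose that $L_w$ has $h$ disjoint fans and a $K_{4k}$-model. We will find a
subdivision of $H$ in $G$.

Lift the $h$ fans to disjoint subdivided stars in $G$, and let $C$ be the set of
their centres. The centres and the ends of the legs all lie in $B$. Turn the model
into a model in $G$ by replacing each child $z$ by $D_z$. A branch set in $L_w$
that misses $O_w$ is a single child, so there is at most one such set. Discard it,
and discard the branch sets that meet $C$. Since $4k-1-h\ge2k$, we are left with a
$K_{2k}$-model in $G-C$ all of whose branch sets meet $B$.

Form $G'$ from $G-C$ by adding, for each $v\in C$, a set of $\Delta$ \emph{copies}
of $v$, each adjacent to exactly the neighbours of $v$ outside $C$. Let $R$ be the
set of all copies, so that $|R|=k$.

\begin{claim}\label{cl:nosep}
No separation $(X',Y')$ of $G'$ of order less than $k$ has $R\subseteq X'$ and a
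branch set $K$ contained in $Y'\setminus X'$.
\end{claim}

Suppose that one does. Let $S=(X'\cap Y')\setminus R$. Let $C_1$ be the set of
centres that have a copy outside $Y'$, and put $j=|C_1|$. All copies of the other
centres lie in $X'\cap Y'$. Hence $|S|+\Delta(h-j)<\Delta h$, that is,
\begin{equation}\label{eq:S}
|S|<\Delta j.
\end{equation}
Put $X=(X'\setminus R)\cup C$ and $Y=(Y'\setminus R)\cup(C\setminus C_1)$. Then
$Y\setminus X=Y'\setminus X'$. A vertex of $C_1$ has no neighbour in this set,
because one of its copies lies in $X'\setminus Y'$. So $(X,Y)$ is a separation of
$G$ with $X\cap Y=S\cup(C\setminus C_1)$. Its order is
\[ i=|S|+h-j<h+(\Delta-1)j\le k. \]

The $2\Delta j$ legs with centres in $C_1$ start in $X\setminus Y$ and avoid
$C\setminus C_1$. At most $|S|$ of them meet $S$. The others end at distinct
vertices of $(X\cap B)\setminus C$. By (\ref{eq:S}),
\[ |X\cap B|\ge h+2\Delta j-|S|>h+|S|\ge i. \]
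On the other side, at least $2k-|S|>k$ branch sets avoid $X\cap Y$. Each of them is
connected and is equal or adjacent to $K$, so it lies in $Y\setminus X$. Each also
meets $B$. Therefore $|Y\cap B|>k>i$. This contradicts Lemma \ref{lem:lean} and
proves Claim \ref{cl:nosep}.

By Lemma \ref{lem:rooted}, $G'$ has a $K_k$-model with one vertex of $R$ in each
branch set. Identify $V(H)$ with $C$. For each $v\in C$, assign distinct copies of
$v$ to the edges of $H$ at $v$. For each edge of $H$, join its two assigned copies
by a path inside the union of their two branch sets. These paths are disjoint and
meet $R$ only at their ends. Replacing each copy by its centre gives a subdivision
of $H$ in $G$, a contradiction.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
If $G$ contains no subdivision of $H$, then
$\pi(G)=O(\Delta(H)+\log|V(H)|)$.
\end{theorem}
\begin{proof}
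Let $h=|V(H)|$ and $\Delta=\Delta(H)$. If $\Delta=0$, then $G$ has fewer than $h$
vertices and Lemma \ref{lem:basic}(iii) applies. Otherwise put $k=h\Delta\le h^2$.
By Lemma \ref{lem:basic}(i) we may assume that $G$ is connected. Take the
elimination partition from Theorem \ref{thm:structure}.

If $L_w$ satisfies (a), then $\pi(L_w)=O(\log k)$ by Theorem \ref{thm:minor}.
Suppose that it satisfies (b). Since $L_w$ has no subdivision of $K_{k+1}$, Lemma
\ref{lem:dense} gives $\rho(L_w-Z)\le\beta(k+1)^2$. By Corollary \ref{cor:glue}(i)
and Theorem \ref{thm:degenerate},
\[ \pi(L_w)\le\pi(L_w-Z)+O(\log k)=O(\Delta+\log k). \]
Theorem \ref{thm:glue}, with $t=k+1$, now gives
$\pi(G)=O(\Delta+\log k)=O(\Delta+\log h)$.
\end{proof}

\subsubsection*{Tightness of Theorem \ref{thm:main}}
The bound is attained, up to a constant factor, for every $H$ on at least five
vertices. This is Corollary \ref{cor:examples}(i).

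\section{Lower bounds}\label{sec:lower}

To match the upper bound on every class, we need graphs whose maximum degree,
logarithm of the number of vertices and separation dimension are all of the same
order. The bound of \cite{ABCMR15} concerns a fixed degree and sufficiently many
vertices, so we give a separate argument. It combines the halving idea of
\cite{BCMR} with a union bound over families of permutations, as in \cite{ABCMR15}.
Throughout this section $n$ is large.

\subsection{Repeated bisection}

\begin{lemma}\label{lem:bisect}
Let $\sigma_1,\dots,\sigma_s$ be permutations of $[n]$, where $s\le(\log n)/25$.
After at most $2n^{7/4}$ \emph{exceptional} pairs are removed, the $2$-subsets of
$[n]$ can be partitioned into at most $n^{3/4}$ classes so that no $\sigma_i$
separates two pairs in the same class.
\end{lemma}
\begin{proof}
Put $L=\lfloor(\log n)/2\rfloor$, so that $s\le L/10$. We assign to each pair
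$\{u,v\}$ a word over $\{0,1,*\}$. Start with $X=[n]$ and $i=1$, and repeat the
following step until $L$ digits or $s$ stars have been written. Split $X$ into its
first $\lceil|X|/2\rceil$ elements under $\sigma_i$ and the rest.
\begin{itemize}
\item If $u$ and $v$ lie in the same half, write $0$ or $1$ to name that half, and
replace $X$ by it.
\item Otherwise write $*$, keep $X$, and increase $i$ by one.
\end{itemize}
At each stage, $X$ and $i$ are determined by the word written so far.

Pad each word with zeros or stars until it has exactly $L$ digits and $s$ stars.
This map is injective, since the original word is the shortest prefix with $L$
digits or $s$ stars. By the binomial theorem,
\[ \binom{L+s}{s}\le10^s\,(1.1)^{L+s}=11^s\,(1.1)^L\le2^{L/2}. \]
So at most $2^{3L/2}\le n^{3/4}$ words occur.

Call a pair exceptional if its word has $L$ digits. The pairs with one such word
lie in a common set of size at most $\lceil n/2^L\rceil$. Hence there are at most
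$2^{3L/2}(n/2^L)^2\le2n^{7/4}$ exceptional pairs.

Group the other pairs by their words, each of which has $s$ stars. Consider two
pairs with the same word. When the $i$-th star was written, both pairs had one
element in each half of the same set, split according to $\sigma_i$. So $\sigma_i$
does not separate them.
\end{proof}

\subsection{Random graphs}

We write a.a.s.\ for ``with probability tending to $1$ as $n\to\infty$''.

\begin{lemma}\label{lem:union}
Let $1\le d\le\log n$ and $G\in\G(n,d/n)$. Fix a collection of at most $n^{dn/20}$
families, each consisting of at most $(\log n)/25$ permutations of $[n]$. Then
a.a.s.\ $\Delta(G)\le3\log n$ and none of these families is pairwise suitable for
$G$.
\end{lemma}
\begin{proof}
By Chernoff's bound, a given vertex has degree at least $3\log n$ with probability
at most $(e^2/27)^{\log n}=o(1/n)$, and a.a.s.\ $G$ has at least $dn/3$ edges.
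Suppose that $G$ has this many edges and maximum degree at most $3\log n$, and that
a family $\F$ in the collection is pairwise suitable for it. Apply Lemma
\ref{lem:bisect} to $\F$. The edges of $G$ in any one class pairwise intersect, so
they form a star or a triangle. Therefore at least
$dn/3-3n^{3/4}\log n\ge dn/4$ edges are exceptional.

For a fixed $\F$, the number of exceptional edges is binomial with mean at most
$2dn^{3/4}$. The probability that it reaches $dn/4$ is at most
\[ (8e\,n^{-1/4})^{dn/4}=n^{-(1/16-o(1))dn}. \]
A union bound over the collection completes the proof.
\end{proof}

\begin{theorem}\label{thm:random}
Let $np\ge1$, $G\in\G(n,p)$ and $d=\min\{np,\log n\}$. Then a.a.s.\
$d/25<\pi(G)=O(d)$.
\end{theorem}
\begin{proof}
For the lower bound we may assume, by monotonicity, that $p=d/n$. There are at
most $n^{dn/25}$ families of $\lfloor d/25\rfloor$ permutations, so Lemma
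\ref{lem:union} applies.

If $np\ge\log n$, the upper bound follows from Lemma \ref{lem:basic}(iii). So let
$p=d/n$. For $r\in\{1,2\}$ put $q_r=\lceil10d^r\rceil$. Count the subgraphs of $G$
of the form $J$ (if $r=1$) or $J^{1/2}$ (if $r=2$), where $J$ has $j$ vertices and
$q_rj$ edges. Their expected number is at most
\[
\binom nj\binom{\binom j2}{q_rj}\Bigl(\frac{d^r}{n}\Bigr)^{q_rj}
\le\left[\frac{en}{j}\Bigl(\frac{j}{7n}\Bigr)^{q_r}\right]^j
\le\Bigl(\frac{j}{18n}\Bigr)^j .
\]
The sum over $1\le j\le n$ tends to $0$. Hence a.a.s.\ $G$ is $2q_1$-degenerate
and $\rho(G)\le q_2$. Theorem \ref{thm:degenerate} gives $\pi(G)=O(d)$.
\end{proof}

\subsection{Classes closed under topological minors}

\begin{theorem}\label{thm:classes}
There are constants $c,C>0$ with the following property. If $\C$ is closed under
topological minors and does not contain all graphs, then
$c\,\mu(\C)-1\le\pi(\C)\le C\,\mu(\C)$.
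\end{theorem}
\begin{proof}
If $H\notin\C$, then no member of $\C$ contains a subdivision of $H$. So the upper
bound follows from Theorem \ref{thm:main}.

Write $\mu=\mu(\C)$. By taking $c$ small, we may assume that $\mu$ is large. Let
$a=\lceil\mu/4\rceil-1$ and $n=2^a$. Lemma \ref{lem:union} and Theorem
\ref{thm:random}, with $d=a$, give a graph $F$ on $n$ vertices with
$\Delta(F)\le3a$ and $\pi(F)>a/25$. Since $\Delta(F)+\log n\le4a<\mu$, the
definition of $\mu$ forces $F\in\C$. Thus $\pi(\C)\ge\mu/100-1$.
\end{proof}

\begin{corollary}\label{cor:examples}
Let $|V(H)|\ge5$, $t\ge5$ and $g\ge2$. The maximum separation dimension is
\begin{enumerate}[(i)]
\item $\Theta(\Delta(H)+\log|V(H)|)$ for graphs with no subdivision of $H$, and in
particular $\Theta(t)$ for graphs with no subdivision of $K_t$;
\item $\Theta(\log t)$ for graphs with no $K_t$ minor;
\item $\Theta(\log g)$ for graphs of Euler genus at most $g$.
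\end{enumerate}
\end{corollary}
\begin{proof}
Each class contains $K_4$, so each maximum is positive. A graph that contains a
subdivision of $H$ has at least $|V(H)|$ vertices and maximum degree at least
$\Delta(H)$. So the class in (i) has $\mu=\Delta(H)+\log|V(H)|$, and Theorem
\ref{thm:classes} applies. Parts (ii) and (iii) follow from Theorem
\ref{thm:minor} and Lemma \ref{lem:basic}(iii), since $K_t$ has Euler genus
$\Theta(t^2)$.
\end{proof}

\subsection{Separating planes}

\begin{theorem}\label{thm:planes}
For every large $n$ there is a graph $G$ on $n$ vertices with $\pi(G)=O(1)$ and the
following property. Suppose that $V(G)$ is placed in $\R^3$, and that $P$ is a set
of planes such that any two disjoint edges are strictly separated by a plane
parallel to a member of $P$. Then $|P|>(\log n)/25$.
\end{theorem}
\begin{proof}
Let $G\in\G(n,80/n)$. By Theorem \ref{thm:random}, a.a.s.\ $\pi(G)=O(1)$. Put
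$s=\lfloor(\log n)/25\rfloor$, and suppose that points $x_1,\dots,x_n$ and planes
with normals $\lambda_1,\dots,\lambda_s$ separate the edges of $G$. After a small
perturbation, all the quantities $\langle\lambda_i,x_u-x_v\rangle$ with $u\ne v$ are
non-zero. Their signs determine $s$ permutations that are pairwise suitable for
$G$.

These quantities are $M=s\binom n2$ quadratic polynomials in $N=3(n+s)$ variables.
By Warren's theorem \cite{Warren}, they take at most $(8eM/N)^N=n^{(3+o(1))n}$
sign patterns without zeros. So the families arising in this way form a fixed
collection of size at most $n^{4n}$. By Lemma \ref{lem:union} with $d=80$, a.a.s.\
none of them is pairwise suitable for $G$.
\end{proof}

\section{Discussion and open problems}\label{sec:open}

We have not tried to optimise constants. The factor in front of $\log|V(H)|$ is
large, because it inherits the degree of the polynomials in \cite{GSW}. That paper
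enters only through Theorem \ref{thm:minor}.

\begin{openproblem}
Can Theorem \ref{thm:minor} be proved without the graph minor structure theorem?
Is the maximum separation dimension of a $K_t$-minor-free graph
$(1+o(1))\,\pi(K_t)$?
\end{openproblem}

Closure under topological minors cannot be replaced by closure under subgraphs in
Theorem \ref{thm:classes}. The subgraphs of the graphs $K_n^{1/2}$ omit the triangle,
yet have unbounded separation dimension \cite{BCMR}.

Graphs of bounded separation dimension can also be far from sparse. Tomon
\cite{Tomon} gives graphs on $n$ vertices with $\pi\le6$ and average degree
$\Omega((\log n/\log\log n)^2)$. We note that this settles another question of
\cite{BCMR}. Such a graph has $2^{\omega(n\log n)}$ spanning subgraphs, all with
$\pi\le6$, whereas at most $(2n)^{2bn}$ labelled graphs on $n$ vertices have
boxicity at most $b$. So boxicity is not bounded by any function of separation
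dimension.

Our arguments are confined to graphs. In particular, they do not close the gap of a
factor $r$ between the bounds in \cite{BCMR} for complete $r$-uniform hypergraphs.
For hypergraphs of fixed rank, the natural counterpart of Theorem \ref{thm:main} is
the following.

\begin{openproblem}
Is there a function $f$ such that every hypergraph of rank $r$ whose incidence graph
has no subdivision of $H$ has separation dimension at most
$f(r)\,(\Delta(H)+\log|V(H)|)$?
\end{openproblem}

\end{document}
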